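# Homological densities by the five lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb, Wolfson and Wood found that the limiting homological density of the space of relatively $n$-prime $m$-tuples of $0$-cycles on a manifold depends only on $mn$, provided that $mn$-fold compactly supported cup products vanish. We give a short proof from textbook homology theory. The hypothesis says that certain cycles bound. Multiplying the bounding chains gives an explicit map, and unique factorization of $0$-cycles together with the five lemma shows that it is an isomorphism.

## 1. Introduction

All homology and cohomology is rational. Let $X$ be a connected orientable smooth manifold without boundary, of dimension $r$, with $\dim H^*(X)<\infty$. Fix $m,n\ge1$ and put $N=mn$. For $d=(d_1,\dots,d_m)$ put $|d|=\sum d_i$ and
$$S^d=\operatorname{Sym}^{d_1}X\times\dots\times\operatorname{Sym}^{d_m}X .$$
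This space is empty if some $d_i<0$. Its points are tuples $(D_1,\dots,D_m)$ of finite multisets in $X$, one for each of $m$ colours. Let $Z^d\subset S^d$ consist of the tuples for which no point of $X$ has multiplicity at least $n$ in every $D_i$.

Write $b_i(\cdot)$ for Betti numbers and $P(\cdot)$ for Poincaré polynomials. The *limiting homological density* is
$$\delta_{m,n}=\lim_{d\to\infty}\frac{P(Z^d)}{P(S^d)}\in\mathbb Z[[t]],$$
where the limit is $t$-adic and all $d_i\to\infty$ at any rates.

**Theorem.** *Suppose that the cup product of any $N$ classes in $H_c^*(X)$ is zero.*

*(a) If $r$ is even, then, with $g=r(N-1)-1$,*
$$\delta_{m,n}=\prod_{i\text{ even}}(1+t^{g+i})^{b_i(X)}\prod_{i\text{ odd}}(1-t^{g+i})^{-b_i(X)}.$$

*(b) If $r$ is odd and $n\ge2$, then $\delta_{m,n}=1$.*

*In particular these limits exist and depend on $(m,n)$ only through $mn$.*

This is the main theorem of Farb, Wolfson and Wood [FWW, Theorem 1.2], together with the value of the limit. They assume that $k$-fold products vanish for some $k\le N$, which implies our hypothesis.

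Their statement also includes the case of odd $r$ and $n=1$, but **in that case the coincidence is false**. Ho and Randal-Williams [RW, Appendix A] pointed out the underlying error in [FWW, Theorem 1.4]. Our appendix shows that in this case the limit exists exactly when $r\ge3$, and that it never equals $1$. So we prove every true instance of the printed statement and disprove the others.

### Previous proofs

The original proof [FWW] analyses a Leray spectral sequence. It uses the Goresky–MacPherson formula and the shellability of coloured partition posets. Ho [Ho] gave a proof by factorization homology and Koszul duality.

The simplest proof I know of is that of Ho and Randal-Williams [RW, §2.2, §3 and Appendix A], which builds on ideas of Banerjee [Ba]; see also the corrigendum [MRW]. It has four steps.

1. Cofibrancy and flatness lemmas are proved for topological monoids of compactified symmetric products.
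2. These identify the compactified spaces $Z^d$ with a homotopy pushout, computed by a two-sided bar construction.
3. A homotopy-commutative square of differential graded algebras converts its homology into a Tor group.
4. The Tor group is computed by a Koszul resolution.

That proof also gives space-level information and covers non-orientable manifolds. It assumes that $X$ is the interior of a compact manifold.

### What is new

The contribution is the direct proof of the Proposition in §3. We write down the isomorphism and check it by one induction. No spectral sequence, sheaf, poset, cofibrancy or flatness lemma, bar construction, Tor group or homotopy of algebra maps is needed. We assume only that the Betti numbers of $X$ are finite, as in [FWW].

We keep three classical ingredients that also occur in [RW]: the filtration of Arnol'd [Ar] and Segal [Se], the product given by adding $0$-cycles, and the acyclicity of the Koszul complex. The induction is in the spirit of Zeeman's comparison theorem [Ze].

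The argument follows the arithmetic one. There, unique factorization gives $\zeta(s)^m=Z(s)\,\zeta(Ns)$ for the Dirichlet series $Z(s)$ of relatively $n$-prime $m$-tuples, and this identity determines the coefficients of $Z(s)$ recursively. Here the five lemma takes the place of subtraction in that recursion.

## 2. Standard facts, and the proof of (b)

Triangulate $X$, order the vertices, and regard $X$ as a locally finite simplicial set. Geometric realization commutes with finite products, quotients by finite groups and images, so we form all of these simplicially.

For a locally finite simplicial set $Y$, let $C(Y)$ be its normalized chain complex with infinite sums allowed. Finite-to-one simplicial maps act on these chains. For a subcomplex $T$, let $\bar H(Y,T)$ be the homology of $C(Y)/C(T)$. This is the Borel–Moore homology $\bar H(Y\setminus T)$, the dual of $H^*_c(Y\setminus T)$. We use Poincaré duality and the following two facts.

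* **Products.** The shuffle product $C(Y)\otimes C(Y')\to C(Y\times Y')$ is a natural, associative, graded-commutative chain map. If $\bar H(Y')$ is finite-dimensional, it induces the Künneth isomorphism $\bar H(Y,T)\otimes\bar H(Y')\cong\bar H(Y\times Y',T\times Y')$.
* **Transfer.** For $\bar H$ and for $H^*$, passing to the quotient by a finite group amounts to taking coinvariants, or equivalently invariants.

Put $V=\bar H(X)$, so that $V_{r-i}\cong H^i(X)$. By these two facts,
$$\bar H(\operatorname{Sym}^kX)=\operatorname{Sym}^kV.$$
Symmetric powers of graded vector spaces are always taken in the graded sense.

The $N$-fold cup product is restriction from $H_c^*(X^N)$ to the diagonal. Dually, the hypothesis of the Theorem says that
$$\text{the diagonal induces the zero map } V\to\bar H(X^N). \tag{1}$$
The hypothesis forces $N\ge2$, because $H^r_c(X)\neq0$. It also forces $X$ to be noncompact, because otherwise $1\in H_c^0(X)$. In particular $r\ge1$.

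Let $G=\mathfrak S_{d_1}\times\dots\times\mathfrak S_{d_m}$ act on $Y=X^{|d|}$, and let $T\subset Y$ be the preimage of $S^d\setminus Z^d$. The group acts on the orientation of $Y$ by the character $\varepsilon=\operatorname{sgn}^r$. Transfer and Poincaré duality give
$$H^i(S^d)\cong\bar H_{r|d|-i}(Y)^{\varepsilon},\qquad H^i(Z^d)\cong\bar H_{r|d|-i}(Y,T)^{\varepsilon}, \tag{2}$$
where the superscript denotes the $\varepsilon$-isotypic part. Taking this part is an exact functor.

**Proof of (b).** Here $\varepsilon=\operatorname{sgn}$. Since $n\ge2$, every simplex of $T$ has two equal coordinates of the same colour, so it is fixed by a transposition in $G$. Hence $C(T)^{\varepsilon}=0$, and (2) gives $P(Z^d)=P(S^d)$. ∎

## 3. The proof of (a)

Addition of multisets makes $S=\bigsqcup_dS^d$ a commutative monoid. So
$$A=\bigoplus_dC(S^d)$$
is a graded-commutative differential algebra under the shuffle product. We call $d$ the *weight*, and put $B=H(A)=\bigoplus_d\bar H(S^d)$.

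Let $W$ be a copy of $V$ with degrees raised by one, and write $w_v\in W$ for the copy of $v\in V$. Give both $V$ and $W$ the weight $\mathbf n=(n,\dots,n)$.

**Proposition.** *If (1) holds, there is an isomorphism*
$$B\otimes\operatorname{Sym}W\;\cong\;\bigoplus_d\bar H(Z^d)$$
*preserving weight and degree.*

**Proof.**

*Step 1: unique factorization.* For a multiset $E$ put $\varphi(E)=(nE,\dots,nE)\in S$. Define
$$R_k=S+\varphi(\operatorname{Sym}^kX),\qquad R_k^d=R_k\cap S^d,\qquad I_k=\bigoplus_dC(R_k^d).$$
Then $A=I_0\supset I_1\supset\cdots$ and $I_kI_l\subset I_{k+l}$. Since $Z^d=S^d\setminus R^d_1$, we have $H(A/I_1)=\bigoplus_d\bar H(Z^d)$.

A $q$-simplex $D$ of $S$ is an $m$-tuple of multisets of $q$-simplices of $X$. It can be written uniquely as $D'+\varphi(E)$ with $D'\notin R_1$: the multiplicity of $x$ in $E$ must be $\min_i\lfloor\operatorname{mult}_x(D_i)/n\rfloor$. Moreover $D\in R_k$ if and only if $|E|\ge k$. Thus the map of pairs
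$$(S^{d-k\mathbf n},R_1^{d-k\mathbf n})\times\operatorname{Sym}^kX\longrightarrow(R^d_k,R^d_{k+1}),\qquad (D',E)\mapsto D'+\varphi(E),$$
is a bijection on the simplices outside the subcomplexes. It is therefore an isomorphism on relative chains. By Künneth, we obtain an isomorphism
$$H(A/I_1)\otimes\operatorname{Sym}^kV\xrightarrow{\ \cong\ }H(I_k/I_{k+1}),\qquad z\otimes v_1\cdots v_k\mapsto z\cdot\varphi_*v_1\cdots\varphi_*v_k. \tag{3}$$

*Step 2: the map.* Fix a homogeneous basis of $V$. Let $K=\operatorname{Sym}W\otimes\operatorname{Sym}V$, with the derivation $\partial w_v=v$, $\partial v=0$. Then $H(K)=\mathbb Q$. Indeed, $K$ is a tensor product with one factor for each basis vector $v$. In that factor $\partial(w_vv^j)=v^{j+1}$ if $v$ is even, and $\partial(w_v^j)=jw_v^{j-1}v$ if $v$ is odd.

For each basis vector $v$, apply $\varphi$ to a cycle representing $v$. This gives a cycle $a_v\in I_1$ of weight $\mathbf n$. The map $\varphi:X\to S^{\mathbf n}$ factors through the diagonal $X\to X^N$, so by (1) we can choose
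$$c_v\in C(S^{\mathbf n})\quad\text{with}\quad\partial c_v=a_v .$$
Also choose cycles $\tilde b\in A$ representing the classes $b\in B$, linearly in $b$ and preserving weight and degree.

Give $B$ the zero differential, put $M=B\otimes K$, and define
$$F:M\to A,\qquad b\otimes w_{u_1}\cdots w_{u_p}\,v_1\cdots v_k\longmapsto\tilde b\;c_{u_1}\cdots c_{u_p}\,a_{v_1}\cdots a_{v_k}.$$
This is well defined because $A$ is graded-commutative, and it is a chain map by the Leibniz rule. It is a quasi-isomorphism, because $H(M)=B\otimes 1$ and $F(b\otimes1)=\tilde b$.

*Step 3: the five lemma.* The subcomplex $M_k=B\otimes\operatorname{Sym}W\otimes\operatorname{Sym}^{\ge k}V$ is carried by $F$ into $I_k$. The quotient $M_k/M_{k+1}$ has zero differential, so $F$ induces maps
$$f_k:B\otimes\operatorname{Sym}W\otimes\operatorname{Sym}^kV\longrightarrow H(I_k/I_{k+1}).$$
By the formula for $F$, the isomorphism (3) identifies $f_k$ with $f_0\otimes\mathrm{id}$.

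We show that $f_0$ is an isomorphism in weight $d$, by induction on $|d|$. For $k\ge1$, the map $f_k$ in weight $d$ involves $f_0$ only in the smaller weight $d-k\mathbf n$. So it is an isomorphism by induction. (Both sides are zero if $d-k\mathbf n$ has a negative entry.)

In weight $d$ we have $M_k=I_k=0$ for large $k$. Descending on $k$, the five lemma shows that $M_1\to I_1$ is a quasi-isomorphism in weight $d$. By Step 2, so is $M\to A$. By the five lemma once more, so is $M/M_1\to A/I_1$. Hence $f_0$ is the required isomorphism. ∎

**Proof of (a).** Since $r$ is even, $\varepsilon$ is trivial. By transfer, (2) becomes
$$H^i(S^d)\cong\bar H_{r|d|-i}(S^d),\qquad H^i(Z^d)\cong\bar H_{r|d|-i}(Z^d).$$
Accordingly, assign to an element of weight $d$ and degree $q$ the *codegree* $r|d|-q$. This is additive under products. For $v\in V_{r-i}$, the generator $w_v$ has codegree
$$rN-(r-i+1)=g+i.$$
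Let $L_p(t)$ be the Poincaré polynomial of $\operatorname{Sym}^pW$, graded by codegree. The Proposition gives
$$P(Z^d)=\sum_{p\ge0}L_p(t)\,P(S^{d-p\mathbf n}). \tag{4}$$

Since $X$ is connected,
$$H^*(\operatorname{Sym}^aX)\cong\operatorname{Sym}^aH^*(X)\cong\bigoplus_{j\le a}\operatorname{Sym}^jH^{>0}(X). \tag{5}$$
So $P(S^d)$ converges to a power series with constant term $1$.

As $r,N\ge2$, we have $g\ge1$, so $t^p$ divides $L_p$. We may therefore pass to the limit in (4) term by term, which gives $\delta_{m,n}=\sum_pL_p(t)$. This is the Poincaré series of $\operatorname{Sym}W$. That algebra has $b_i(X)$ generators of codegree $g+i$, which are exterior for even $i$ and polynomial for odd $i$. The product formula follows. ∎

The Theorem is now proved.

**Remark (dropping the hypothesis).** The same induction computes $\bar H(Z^d)$ without (1). The algebra $B=\operatorname{Sym}(V^{\oplus m})$ is free, so we can choose $b\mapsto\tilde b$ to be multiplicative. Let $\theta_v\in B$ be the class of $a_v$. Choose $c_v$ with $\partial c_v=a_v-\tilde\theta_v$, and set $\partial w_v=v-\theta_v$ in $M$.

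The change of variables $v\mapsto v-\theta_v$ shows that $H(M)$ is still $B$, so $F$ is still a quasi-isomorphism. Also $M_k/M_{k+1}=(M/M_1)\otimes\operatorname{Sym}^kV$ as complexes. The induction of Step 3 now gives
$$\bigoplus_d\bar H(Z^d)\cong H\big(B\otimes\operatorname{Sym}W,\ \partial w_v=-\theta_v\big).$$
For even $r$ this recovers the Koszul complex of [RW] for orientable manifolds. For $(m,n)=(1,2)$ it is Knudsen's formula [Kn] for such manifolds.

## Appendix. Odd dimension with $n=1$

Nothing above depends on this appendix. It settles the remaining case of the statement printed in [FWW].

**Claim.** *Assume (1), with $r$ odd and $n=1$, so that $m=N\ge2$. Then $P(Z^d)/P(S^d)$ does not tend to $1$. It converges if and only if $r\ge3$.*

We keep the notation $Y,T,G$ of (2), with $\varepsilon=\operatorname{sgn}$.

**The ratio does not tend to $1$.** Let all $d_i\ge1$. Let $\Delta\subset Y$ be the locus where the first points of the $m$ colours coincide. It has dimension $q=r|d|-r(m-1)$. The set $T$ is the union of the translates of $\Delta$, and distinct translates meet in lower dimension.

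The stabilizer of $\Delta$ permutes the other coordinates, so it acts on the fundamental cycle $[\Delta]$ by the sign. Hence $\sum_{\sigma\in G}\operatorname{sgn}(\sigma)\,\sigma[\Delta]$ is a nonzero element of $\bar H_q(T)^\varepsilon$. By (1), its image in $\bar H_q(Y)$ is zero. The exact sequence
$$0\to\bar H_{q+1}(Y)^\varepsilon\to\bar H_{q+1}(Y,T)^\varepsilon\to\bar H_q(T)^\varepsilon\to\bar H_q(Y)^\varepsilon$$
and (2) now give $b_g(Z^d)>b_g(S^d)$, where $g=r(m-1)-1$ does not depend on $d$.

**Divergence for $r=1$.** Here $X=\mathbb R$ and $P(S^d)=1$. For $a=(a_1,\dots,a_m)$ with $1\le a_i\le d_i$, record the $a_i$-th smallest point of each colour $i$. This defines a map from $Z^d$ to the complement of the diagonal line in $\mathbb R^m$, which is homotopy equivalent to an $(m-2)$-sphere.

Take a small sphere in $Z^d$ linking the locus where these $m$ points coincide, at a generic point of that locus. It has degree $\pm1$ under this map, and degree $0$ under the maps for all other $a$. (For $m=2$, use reduced homology.) So $b_{m-2}(Z^d)\ge d_1\cdots d_m$, and there is no limit.

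**Convergence for $r\ge3$.** This also follows from Casto's representation stability theorem [Ca], but here is a direct proof. By (5), it suffices to show that each $b_i(Z^d)$ is bounded, and nondecreasing in each entry of $d$.

*Boundedness.* Let $U^d\subset S^d$ be the locus where all $|d|$ points are distinct. Put $\beta_i(m)=\sup_{d\in\mathbb N^m}b_i(U^d)$, which is zero for $i<0$.

Stratify $Y$ by the partition recording which coordinates are equal. A stratum with $|d|-j$ blocks is an ordered configuration space of codimension $rj$. At most $2j$ indices lie in its non-singleton blocks. So these strata form at most $\kappa(m,j)$ orbits under $G$, for a constant $\kappa(m,j)$ independent of $d$.

The subgroup of $G$ that moves only singletons acts on the orientation of such a stratum by the sign. Giving each non-singleton block a new colour identifies the quotient by this subgroup with some $U^e$, where $e\in\mathbb N^{m+j}$. By duality, each orbit of strata therefore contributes at most $\beta_{i-rj}(m+j)$ to the dimension of the sign part of $\bar H_{r|d|-i}$.

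Filter by the number of blocks. Since $Y\setminus T$ is a union of strata, the long exact sequences give
$$b_i(U^d)\le b_i(S^d)+\sum_{j\ge1}\kappa(m,j)\,\beta_{i+1-rj}(m+j),$$
$$b_i(Z^d)\le\sum_{j\ge0}\kappa(m,j)\,\beta_{i-rj}(m+j).$$
The first inequality holds for any number of colours. As $r>1$, it shows by induction on $i$ that $\beta_i(m)<\infty$ for all $m$. The second then bounds $b_i(Z^d)$ independently of $d$.

*Monotonicity.* We use the classical transfer argument, as in [Mc]. Since $X$ is noncompact, pushing inward along a properly embedded ray gives an embedding $\iota:X\to X$ that misses a point $x_0$ and is homotopic to the identity through embeddings.

Fix a colour $j$, and let $d'$ be $d$ with $d_j$ increased by one. Let $s:Z^d\to Z^{d'}$ apply $\iota$ and add $x_0$ in colour $j$. Let $\tau:H^i(Z^d)\to H^i(Z^{d'})$ be the transfer. On invariant classes of the ordered spaces, $\tau$ is the sum of the pullbacks along the maps that forget one point of colour $j$.

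The forgotten point is either $x_0$ or an old point, so
$$s^*\tau=1+\tau s^*,$$
where the last term is absent if $d_j=0$. The operator $\tau s^*$ has the same nonzero eigenvalues as $s^*\tau$ at the previous value of $d_j$. By induction on $d_j$, all eigenvalues of $s^*\tau$ are positive integers. Hence $\tau$ is injective. ∎
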